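\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cm}{Cohen--Macaulay}
\newcommand{\sr}{Stanley--Reisner}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\sloppy
\begin{center}
\LARGE On the discrete counterparts of normal domains with straightening laws
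\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the posets which generate a complete local algebra with
straightening laws (ASL) that is a domain, a normal domain, or a \cm{}
normal domain. In particular, every \cm{} poset with a least element
generates one of the last kind. Likewise, a \sr{} ring of dimension at
least two is the tangent cone of a normal singularity if and only if it
satisfies $(S_2)$. The proofs rest on one explicit deformation of the
multiplication. In characteristic zero it also shows that every
seminormal affine variety with $(S_2)$ deforms to a normal one, and that
every semi-log canonical singularity has a $\mathbb Q$-Gorenstein
deformation with normal total space. For homogeneous ASL domains, we show
that the face poset of every pure simplicial complex occurs as an interval.
\end{abstract}
\medbreak\noindent
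Normal domains, \sr{} rings, Standard monomials, Deformations

\section{Introduction}

An algebra with straightening laws (ASL) in the sense of De Concini,
Eisenbud and Procesi \cite{dep} is a deformation of the \sr{} ring $k[P]$
of a poset $P$, its discrete counterpart. Miyazaki \cite{miy} asked what
the existence of a good ASL on $P$ tells us about $P$. He showed that the
poset of a graded \cm{} ASL is pure, and that it is \cm{} as soon as it
is Buchsbaum. Conca and Varbaro \cite{cv} removed the Buchsbaum hypothesis.

Every \cm{} poset carries a \cm{} ASL, namely $k[P]$. But $k[P]$ is a
domain only when $P$ is a chain, whereas the algebras for which the theory
was made are normal domains. So one wants to know which posets carry
these. Two restrictions are known in the graded case.
\begin{itemize}
\item
The poset of an ASL domain is pure and strongly connected
(Kalkbrener and Sturmfels \cite{ks}).
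\item
If an ASL satisfies $(S_2)$, or is \cm, then the same holds for its
discrete counterpart (Conca and Varbaro \cite{cv}).
\end{itemize}
Much less is known about existence. Hibi and Watanabe \cite{hw} studied
homogeneous Gorenstein ASL domains of dimension three, and Hibi \cite{hibi}
constructed a normal ASL domain on every distributive lattice. The
necessary conditions above are not sufficient in the homogeneous case.
Indeed, Hibi and Seyed Fakhari \cite{hs} and Matsushita, Miyashita and
Tani \cite{mmt} found \cm{} lattices which are excluded by their Hilbert
functions.

The main result of this article is that every further obstruction comes
from the grading. We work with complete local ASLs, in which each element
is a unique power series in the standard monomials
(Definition \ref{def casl}). Let $k$ be an infinite field and $P$ a poset
with a least element, and consider three conditions.
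\begin{enumerate}
\item $P$ is pure and strongly connected.
\item $k[P]$ satisfies $(S_2)$.
\item $k[P]$ is \cm.
\end{enumerate}
We prove that these are necessary \emph{and sufficient} for $P$ to
generate a complete ASL which is, respectively, a domain, a normal domain,
and a \cm{} normal domain (Theorem \ref{thm asl}). The poset is not
subdivided and no radical is taken. The same conditions characterize the
simplicial complexes of positive dimension whose \sr{} rings are tangent
cones of such domains (Theorem \ref{thm cone}).

The necessity is proved in Section \ref{sec nec}, by carrying the argument
of \cite{cv} over to the local case. The new ingredient is in Section
\ref{sec def}. We view a reduced ring $R$ as a finite cover of an affine
space, so that an element $a$ has a value $a_\sigma$ on each sheet
$\sigma$. We leave the module $R$ unchanged and replace its product by
\[
(a*b)_\sigma=a_\sigma b_\sigma
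-tf\sum_{\tau\ne\sigma}
\frac{(a_\sigma-a_\tau)(b_\sigma-b_\tau)}{p_\sigma-p_\tau},
\]
where $p\in R$ is general and $f$ is a function on the base which clears
the denominators. This product is associative for every $t$, and it
smooths the crossings of $R$ in codimension one. No hypothesis on the
singularities of higher codimension enters. The theorems on posets and
complexes are deduced in Section \ref{sec main}.

The construction is not confined to monomial rings. In Section
\ref{sec slc} we show that, in characteristic zero, every equidimensional
seminormal affine variety with $(S_2)$ deforms to a normal one. We also
show that every semi-log canonical singularity $X$ is a Cartier divisor on
a normal variety $Y$ with $(Y,X)$ log canonical. Smoothings of non-isolated
singularities have been studied through obstruction theory (see Tziolas
\cite{tzi}), but we know no earlier result of this generality.

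Before that, in Section \ref{sec hom}, we examine what survives in the
homogeneous case. Terai \cite{ter} found a homogeneous ASL domain in
characteristic two which is not \cm, and Hibi and Qureshi \cite{hq} found a
graded, non-homogeneous one over any field. We show that the face poset of
an arbitrary pure complex is an interval in the poset of a homogeneous ASL
domain. We do not settle Hibi's conjecture \cite{hibi} that a
\emph{lattice} carrying a homogeneous ASL domain is \cm.

\section{Preliminaries}

Throughout, $k$ is an infinite field and rings are commutative and
Noetherian. We refer to \cite{bh}, \cite{bv} and \cite{dep} for \sr{}
rings and ASLs, and adopt the following conventions.
\begin{itemize}
\item
Posets are finite and non-empty. The order complex of $P$ is $\Delta(P)$,
and $k[P]=k[\Delta(P)]$. A standard monomial is a product of elements
of a chain, repetitions allowed.
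\item
A ridge of a pure complex is a face of codimension one. The complex is
strongly connected if any two facets are joined by a sequence of facets in
which neighbours share a ridge. These words apply to $P$ through
$\Delta(P)$. If $k[\Delta]$ satisfies $(S_2)$, then $\Delta$ is pure and
strongly connected.
\item
$k[[\Delta]]$ is the completion of $k[\Delta]$ at its graded maximal ideal.
\item
A graded ASL is homogeneous if all elements of its poset have degree one.
\item
A normal ring is a finite product of normal domains. The tangent cone of
a local ring is the associated graded ring of its maximal ideal.
\end{itemize}
We use freely that normality descends along faithfully flat maps, and that
it is preserved by \'etale maps and by completion of excellent local rings.

\begin{definition}\label{def casl}
Let $A$ be a complete local $k$-algebra with residue field $k$, and $P$ a
poset contained in its maximal ideal. We call $A$ a \emph{complete ASL
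generated by $P$} if the following hold.
\begin{enumerate}
\item
Each element of $A$ is in exactly one way a possibly infinite $k$-linear
combination of standard monomials.
\item
If $\alpha,\beta\in P$ are incomparable, then each standard monomial in
the expansion of $\alpha\beta$ has a factor smaller than both $\alpha$ and
$\beta$.
\end{enumerate}
\end{definition}

The completion of a graded ASL is an example. Four known results will be
needed.

\begin{fact}[\cite{cv}]\label{fact cv}
A graded ASL over $k$ generated by $P$ has the same depth as $k[P]$.
\end{fact}

\begin{fact}[\cite{lyu}, \cite{mus}]\label{fact lyu}
If $J$ is a square-free monomial ideal of a polynomial ring $Q$ over $k$,
then $\Ext^i_Q(Q/J,Q)\to H^i_J(Q)$ is injective for all $i$.
\end{fact}

\begin{fact}[{Grothendieck, see \cite[Section 19.2]{bs}}]\label{fact gro}
If $B$ is a complete local domain and $s$ is a non-zero non-unit, then
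$\Spec B/sB$ is equidimensional and connected in codimension one.
\end{fact}

\begin{fact}[{\cite[Chapter VIII, \S1]{zs}}]\label{fact gr}
A local ring whose tangent cone is a normal domain is itself a normal
domain.
\end{fact}

\section{Examples of homogeneous ASL domains with a prescribed interval}
\label{sec hom}

Let $\Delta$ be a pure simplicial complex whose facets have $d\ge1$
elements. Take $n\ge d+1$ such that its vertices lie in
$[n]=\{1,\dots,n\}$. Set
\[
P_\Delta=\{F\subseteq[n]\mid |F|\le d+1\}\cup\{z\},
\]
where the subsets are ordered by inclusion, $z$ is a new maximal element,
and $F<z$ if and only if $F\in\Delta$. The open interval between
$\emptyset$ and $z$ is the poset of non-empty faces of $\Delta$.

Choose polynomials $\ell_1,\dots,\ell_n,y$ of degree one in $d+1$
variables such that any $d+2$ of $1,\ell_1,\dots,\ell_n,y$ are linearly
independent. Put
\[
x_i=1/\ell_i,\qquad x_F=\prod_{i\in F}x_i,\qquad
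\zeta=y\sum_{\sigma\text{ a facet of }\Delta}x_\sigma .
\]
With a new variable $T$, send $F\in P_\Delta$ to $Tx_F$ and $z$ to
$T\zeta$. Let $A_\Delta$ be the $k$-algebra generated by these rational
functions, graded by the degree in $T$. The $x_i$ generate a dehomogenized
broken circuit ring \cite{ps}, and the adjunction of $\zeta$ is modelled
on the unprojection of Kustin and Miller \cite{km}.

\begin{lemma}\label{lem frac}
\begin{enumerate}
\item
Every monomial $x^a$ is a linear combination of monomials $x^b$ with
$b\le a$ and $|\supp b|\le d+1$.
\item
The functions $x^b$ with $|\supp b|\le d+1$, together with the functions
$\zeta^mx^b$ with $m\ge1$ and $\supp b\in\Delta$, are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|C|=d+2$, then $1=\sum_{i\in C}c_i\ell_i$ for some $c_i\in k$. So
$x_C=\sum c_ix_{C\setminus\{i\}}$, and (1) follows by induction on the
degree.

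For (2), suppose that $\sum_{j=0}^m\zeta^jg_j(x)=0$ is a relation among
the listed functions, with $g_m\neq0$ as a polynomial. Assume $m\ge1$ and
fix a facet $\sigma$. Then $y$ and the $\ell_i$ with $i\in\sigma$ are
affine coordinates. Expand in powers of $y^{-1}$. For $j\notin\sigma$ the
coefficient of $y$ in $\ell_j$ is non-zero, so $x_j=O(y^{-1})$ and
$\zeta=yx_\sigma+O(1)$. The coefficient of $y^m$ in the relation shows
that $g_m$ has no monomial supported in $\sigma$. As $\sigma$ is
arbitrary, $g_m=0$, a contradiction.

So $m=0$. Let $F$ be maximal among the supports of the monomials of $g_0$.
The $\ell_i$ with $i\in F$ are part of a coordinate system, and the other
$\ell_j$ are non-zero at a general point of their common zero locus. In
the Laurent expansion at that point, the terms with a negative exponent in
every $\ell_i$, $i\in F$, come only from the monomials with support $F$.
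These cannot cancel, which is again a contradiction.
\end{proof}

\begin{thm}\label{thm hom}
$A_\Delta$ is a homogeneous ASL domain generated by $P_\Delta$, and
\[
\dim A_\Delta=\dim k[\Delta]+2,\qquad
\depth A_\Delta=\depth k[\Delta]+2 .
\]
\end{thm}
\begin{proof}
Distinct standard monomials of degree $N$ are $T^N$ times distinct
functions from Lemma \ref{lem frac}(2), so they are linearly independent.
If all $b_i\le2$ and $|\supp b|\le d+1$, then $T^2x^b$ is a standard
monomial whose smaller factor is $\{i\mid b_i=2\}$. Hence, for any
$F,G\subseteq[n]$, Lemma \ref{lem frac}(1) expresses $T^2x_Fx_G$ through
standard monomials whose smaller factors are contained in $F\cap G$. This
gives the straightening relations which do not involve $z$.

Now let $F\notin\Delta$ and let $\sigma$ be a facet. Pick
$j\in F\setminus\sigma$. Since $y$ is a linear combination of $1$ and the
$\ell_i$ with $i\in\sigma\cup\{j\}$, the function $yx_\sigma x_j$ is a
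linear combination of the $x_G$ with $G\subseteq\sigma\cup\{j\}$. Therefore
$T^2yx_\sigma x_F$ is a combination of standard monomials whose smaller
factors lie in
\[
(\sigma\cup\{j\})\cap(F\setminus\{j\})=\sigma\cap F .
\]
Such a factor is below both $F$ and $z$. Summing over $\sigma$, we get the
straightening relation for the pair $F$, $z$. By the usual induction along
a reverse lexicographic order, the standard monomials span $A_\Delta$.
Thus $A_\Delta$ is an ASL of dimension $d+2$, and it is a domain because
it lies in a field.

Finally consider the exact sequence
\[
0\longrightarrow z\,k[P_\Delta]\longrightarrow k[P_\Delta]
\longrightarrow k[P_\Delta\setminus\{z\}]\longrightarrow0 .
\]
The order complex of $P_\Delta\setminus\{z\}$ is a cone over a subdivided
skeleton of a simplex, so the last term is \cm{} of dimension $d+2$. Up to
a shift, the first term is a polynomial ring in two variables over the
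\sr{} ring of the barycentric subdivision of $\Delta$. Its depth is
$\depth k[\Delta]+2$, since depth is a topological invariant \cite{mun}.
So $k[P_\Delta]$ has this depth, and Fact \ref{fact cv} completes the
proof.
\end{proof}

\begin{remark}
Up to homeomorphism, purity is therefore the only restriction on an
interval in the poset of a homogeneous ASL domain. Every closed interval
of $P_\Delta$ is a lattice. So Hibi's conjecture becomes false if one only
assumes that the closed intervals of the poset are lattices.
\end{remark}

\section{Necessary conditions}\label{sec nec}

Let $T=k[[x_1,\dots,x_n]]$ and give $x_i$ a positive integer weight
$\nu_i$. Let $F^jT$ be the ideal generated by the monomials of weight at
least $j$. A quotient $A=T/I$ inherits this filtration, and its associated
graded ring is $k[x_1,\dots,x_n]$ modulo the ideal of lowest weight forms
of elements of $I$. If, for some presentation and some weights, this ideal
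is the \sr{} ideal $I_\Delta$, we say that $A$ \emph{degenerates to
$k[\Delta]$}. This holds when $k[\Delta]$ is the tangent cone of $A$.

\begin{lemma}\label{lem deg}
A complete ASL generated by $P$ degenerates to $k[P]$.
\end{lemma}
\begin{proof}
Take one variable for each element of $P$, and weights with
$\nu_\gamma>2\nu_\alpha$ whenever $\gamma<\alpha$. The lowest weight form
of the straightening relation of $\alpha$ and $\beta$ is then
$x_\alpha x_\beta$. Suppose that the ideal of lowest weight forms is larger
than $I_{\Delta(P)}$. Then the lowest form of some non-zero element of $I$
consists of standard monomials. Straightening its other terms is a
convergent process, because each step raises the weight. The result is a
non-zero series of standard monomials in $I$, contrary to Definition
\ref{def casl}.
\end{proof}

The next lemma is the local form of the theorem of Conca and Varbaro. The
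proof follows \cite{cv} and \cite{ddm}.

\begin{lemma}\label{lem ext}
If $A=T/I$ degenerates to $k[\Delta]$, then for every $i$
\[
\dim\Ext^i_T(A,T)=\dim\Ext^i_{k[x]}(k[\Delta],k[x]),
\]
where the zero module has dimension $-\infty$.
\end{lemma}
\begin{proof}
Form the extended Rees algebras
\[
\cT=\bigoplus_{j\in\mathbb Z}F^jT\,s^{-j}=T[s,X_1,\dots,X_n],\qquad
\cA=\bigoplus_{j\in\mathbb Z}F^jA\,s^{-j},
\]
where $X_i=x_is^{-\nu_i}$. Then $\cT/s\cT=k[X]$ and $\cA/s\cA=k[\Delta]$.
The maximal ideal $\MM=(s,X_1,\dots,X_n)$ contains every proper graded
ideal of $\cT$. The ring $\cT_\MM$ is regular and flat over $k[s,X]$.

Put $E^i=\Ext^i_{\cT}(\cA,\cT)$. For $j\ge1$, the surjection
$\cA/s^j\cA\to\cA/s\cA$ induces a commutative square
\[
\begin{array}{ccc}
E^i/sE^i&\stackrel{s^{j-1}}{\longrightarrow}&E^i/s^jE^i\\
\downarrow&&\downarrow\\
\Ext^{i+1}_\cT(\cA/s\cA,\cT)&\longrightarrow&
\Ext^{i+1}_\cT(\cA/s^j\cA,\cT)
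\end{array}
\]
with injective vertical maps. The ideal defining $\cA/s^j\cA$ has radical
$J=(s,I_\Delta)$. So the natural map from the lower left module to
$H^{i+1}_J(\cT)$ factors through the bottom arrow. By Fact \ref{fact lyu}
the bottom arrow is injective after localization at $\MM$, and hence so is
the top arrow. Thus the submodule $\Gamma$ of elements of $E^i$ killed by a
power of $s$ satisfies $\Gamma_\MM\subseteq sE^i_\MM$, that is,
$\Gamma_\MM=s\Gamma_\MM$. So $\Gamma_\MM=0$, and $\Gamma=0$ because it is
graded.

It follows that $E^i/sE^i\simeq\Ext^i_{k[X]}(k[\Delta],k[X])$ and that
$E^i$ embeds in $E^i[s^{-1}]=\Ext^i_T(A,T)[s,s^{-1}]$. So $E^i$ is the Rees
module of a good filtration of $\Ext^i_T(A,T)$ with associated graded
module $E^i/sE^i$. These two modules have the same dimension.
\end{proof}

\begin{prop}\label{prop nec}
Suppose that $A$ degenerates to $k[\Delta]$.
\begin{enumerate}
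\item If $A$ is a domain, then $\Delta$ is pure and strongly connected.
\item If $A$ is a normal domain, then $k[\Delta]$ satisfies $(S_2)$.
\item $A$ is \cm{} if and only if $k[\Delta]$ is.
\end{enumerate}
\end{prop}
\begin{proof}
We keep the notation of the last proof. If $A$ is a domain, then $\cA$ is
an excellent domain, and its normalization $\cA'$ is graded and finite over
$\cA$. The ring $\cA'_0$ is a domain finite over the complete local ring
$A$, so it is local. In the finite-dimensional graded algebra
$\cA'/\MM\cA'$, homogeneous elements of non-zero degree are nilpotent. So
this algebra is local too. Thus $\cA_\MM$ is unibranch and excellent, and
its completion is a domain. The quotient of this completion by $s$ is
$k[[\Delta]]$, and Fact \ref{fact gro} gives (1).

Both $A$ and $k[\Delta]$ have codimension $c=n-\dim A$. By local duality,
either ring is \cm{} if and only if its modules $\Ext^i$ vanish for $i>c$.
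Either ring is equidimensional with $(S_2)$ if and only if
$\dim\Ext^i\le n-i-2$ for $i>c$. So (2) and (3) follow from Lemma
\ref{lem ext}.
\end{proof}

\section{A ring with $(S_2)$ and ordinary crossings deforms to a normal ring}
\label{sec def}

We start with a family of ring structures on a free module. The relations
\eqref{eq ee} below are the partial fraction relations of points on a
line; compare \cite{ps} and the genus zero case of \cite{pol}. What matters
for us is that the whole multiplication table is linear in the parameters
$\lambda_\sigma$.

\begin{lemma}\label{lem star}
Let $F$ be a ring and $p_1,\dots,p_n,\lambda_1,\dots,\lambda_n\in F$, with
$p_\sigma-p_\tau$ invertible for $\sigma\ne\tau$. Then
\begin{equation}\label{eq star}
(a*b)_\sigma=a_\sigma b_\sigma-\sum_{\tau\ne\sigma}\lambda_\tau
\frac{(a_\sigma-a_\tau)(b_\sigma-b_\tau)}{p_\sigma-p_\tau}
\end{equation}
makes $F^n$ a commutative associative $F$-algebra with identity
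$\mathbf 1=(1,\dots,1)$. The standard basis satisfies
\begin{equation}\label{eq ee}
e_\sigma*e_\tau=
\frac{\lambda_\tau e_\sigma-\lambda_\sigma e_\tau}{p_\sigma-p_\tau}
\qquad(\sigma\ne\tau).
\end{equation}
This algebra is isomorphic to $F[u]/(G)$, where
\[
G=\prod_\sigma(u-p_\sigma)
-\sum_\sigma\lambda_\sigma\prod_{\tau\ne\sigma}(u-p_\tau).
\]
\end{lemma}
\begin{proof}
Commutativity, $\mathbf 1*a=a$ and \eqref{eq ee} are read off from
\eqref{eq star}. Suppose first that $F$ is a field and that no
$\lambda_\sigma$ is zero. Then $G(p_\sigma)\ne0$, so the elements
$\varepsilon_\sigma=\lambda_\sigma/(u-p_\sigma)$ exist in $F[u]/(G)$. They
form a basis by Lagrange interpolation, their sum is $1$, and they satisfy
\eqref{eq ee}. These rules determine all their products. So
$\varepsilon_\sigma\mapsto e_\sigma$ is an isomorphism of algebras. Since
$u\varepsilon_\sigma=p_\sigma\varepsilon_\sigma+\lambda_\sigma$, it sends
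$u$ to $U=p+(\sum\lambda_\sigma)\mathbf 1$, where $p=(p_1,\dots,p_n)$, and
\begin{equation}\label{eq U}
U*a=pa+\Bigl(\sum_\sigma\lambda_\sigma a_\sigma\Bigr)\mathbf 1 .
\end{equation}
Here $pa$ is the componentwise product.

Associativity, \eqref{eq U} and $G(U)=0$ are identities over the domain
$\mathbb Z[p_\sigma,\lambda_\sigma,(p_\sigma-p_\tau)^{-1}]$, with the
$p_\sigma$ and $\lambda_\sigma$ indeterminates. We have checked them over
its fraction field, so they hold over every $F$. By \eqref{eq U}, the
$j$-th power of $U$ for $*$ is $p^j$ plus a combination of lower powers of
$p$. The Vandermonde determinant is a unit, so the first $n$ powers of $U$
form a basis. This proves the last assertion.
\end{proof}

For the rest of this section, $S$ is a polynomial ring over $k$ with
fraction field $K$, and $R$ is a finite torsion-free $S$-algebra such that
$R\otimes_SK$ is \'etale of degree $n$ over $K$. Over a field extension of
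$K$ which splits this algebra, an element $a\in R$ has $n$ coordinates
$a_\sigma$. We put
\[
R'=\bigcap_{\qq}R_\qq\subseteq R\otimes_SK ,
\]
where $\qq$ runs over the primes of height one of $S$. This ring is the
double dual of the $S$-module $R$. It equals $R$ if $R$ satisfies $(S_2)$.

For a discrete valuation ring $V$ with uniformizer $\pi$, set
\[
V_m=\{(a_1,\dots,a_m)\in V^m\mid a_1\equiv\dots\equiv a_m \bmod\pi\}.
\]

\begin{definition}
Let $\qq$ be a prime of height one of $S$. We call $R$ \emph{ordinary at
$\qq$} if there is a complete discrete valuation ring $V$ dominating
$S_\qq$ such that $R\otimes_SV$ is a product of $V$-algebras of the form
$V_m$. We say that $R$ has \emph{ordinary crossings} if there is a finite
set $W$ of primes of height one such that $R$ is ordinary at each member of
$W$, and $R_\qq$ is regular for every other prime $\qq$ of height one.
\end{definition}

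Assume from now on that $R$ has ordinary crossings. Fix $W$, and a ring
$V$ for each $\qq\in W$. When $\qq$ is given, we write $\sigma\sim\tau$ if
the coordinates $\sigma$ and $\tau$ of $R\otimes_SV\subseteq V^n$ belong to
the same factor $V_m$. Call $p\in R$ \emph{separating} if its $n$
coordinates are distinct and, for each $\qq\in W$ and $\sigma\ne\tau$, the
valuation of $p_\sigma-p_\tau$ is $1$ if $\sigma\sim\tau$ and $0$
otherwise.

\begin{lemma}\label{lem sep}
Let $E\subseteq R$ be a $k$-subspace which generates $R_\qq$ as an
$S_\qq$-algebra for every prime $\qq$ of height at most one. Then all
elements of $E$ outside a finite union of proper subspaces are separating.
\end{lemma}
\begin{proof}
An element fails to be separating only if it satisfies one of finitely
many conditions, each of the form $a_\sigma=a_\tau$, or
$a_\sigma\equiv a_\tau \bmod\pi$ with $\sigma\not\sim\tau$, or
$a_\sigma\equiv a_\tau \bmod\pi^2$ with $\sigma\sim\tau$. Each condition
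defines a subalgebra of $R\otimes_SK$ or of $R_\qq$. This subalgebra is
proper, as one sees after extending scalars to a splitting field or to $V$.
So it does not contain $E$.
\end{proof}

As $k$ is infinite, separating elements exist. Fix one, $p$, and fix
$w\in R$ which is a unit in $R\otimes_SK$ and in $R_\qq$ for all
$\qq\in W$. Until Theorem \ref{thm slc} the choice $w=1$ suffices. Set
\[
\Phi_0(a,b)_\sigma=\sum_{\tau\ne\sigma}w_\tau
\frac{(a_\sigma-a_\tau)(b_\sigma-b_\tau)}{p_\sigma-p_\tau}.
\]
The formula is compatible with permutations of the coordinates. By Galois
descent it defines a symmetric $K$-bilinear map from $R\otimes_SK$ to
itself.

\begin{lemma}\label{lem int}
$\Phi_0(R,R)\subseteq R_\qq$ for all $\qq\in W$. Hence there is a non-zero
$f\in S$, lying in no member of $W$, such that $f\Phi_0(R,R)\subseteq R$.
\end{lemma}
\begin{proof}
Since $R_\qq$ is free over $S_\qq$ and $K\cap V=S_\qq$, it is enough to
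show that $\Phi_0(a,b)\in R\otimes_SV$ for $a,b\in R$. In
$\Phi_0(a,b)_\sigma$, a term with $\tau\sim\sigma$ has numerator in
$\pi^2V$ and denominator of valuation one, so it lies in $\pi V$. A term
with $\tau\not\sim\sigma$ has a unit as denominator, and its residue
modulo $\pi$ does not change when $\sigma$ is replaced by
$\sigma'\sim\sigma$. Thus $\Phi_0(a,b)_\sigma\in V$, and
$\Phi_0(a,b)_\sigma\equiv\Phi_0(a,b)_{\sigma'} \bmod \pi$ whenever
$\sigma\sim\sigma'$. This is the first assertion.

The values of $\Phi_0$ on $R$ generate a finite $S$-module. So the ideal of
all $f$ with $f\Phi_0(R,R)\subseteq R$ is non-zero and is contained in no
member of $W$. Prime avoidance gives the second assertion.
\end{proof}

Put $\Phi=f\Phi_0$. By $S$-bilinearity $\Phi$ preserves each $R_\qq$, and
hence $R'$. We can now prove the key result.

\begin{thm}\label{thm def}
The $S[t]$-bilinear product
\[
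a*b=ab-t\,\Phi(a,b)
\]
makes the module $R'[t]$ a normal ring $A'$, and makes $R[t]$ a subring $A$
with $A/tA=R$. In particular, if $R$ satisfies $(S_2)$, then $A$ is a
normal ring, flat over $k[t]$, with special fibre $R$.
\end{thm}
\begin{proof}
Let $\bar K$ be an algebraic closure of $K$. On $\bar K[t]^n$ the product
is \eqref{eq star} with $\lambda_\sigma=tfw_\sigma$. So it is commutative
and associative, and only the normality of $A'$ needs proof.

The $S[t]$-module $A'$ is finite and reflexive. So the ring $A'$ satisfies
$(S_2)$, and it suffices to show that $A'_\QQ=A_\QQ$ is normal for every
prime $\QQ$ of $S[t]$ of height at most one.

Suppose that $\QQ\cap S=0$. By Lemma \ref{lem star},
\[
A\otimes_S\bar K\simeq\bar K[t,u]/(g(u)-th(u)),
\]
where $g=\prod(u-p_\sigma)$ and $h(p_\sigma)\ne0$ for all $\sigma$. Since
$g$ and $h$ have no common zero, this plane curve is smooth. So
$A\otimes_SK$ is normal, and so is its localization $A_\QQ$.

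Otherwise $\QQ=\qq S[t]$ for a prime $\qq$ of height one of $S$. We show
that the localization of $A$ at the larger prime $(\qq,t)$ is normal. If
$\qq\notin W$, its quotient by the non-zero-divisor $t$ is the regular ring
$R_\qq$, so it is regular.

Let $\qq\in W$. As $V[[t]]$ is faithfully flat over $S[t]_{(\qq,t)}$, we
may pass to $A\otimes_{S[t]}V[[t]]$. This is a product of two-dimensional
local rings, one for each factor of $R\otimes_SV$. Let $B$ be one of them,
with $B/tB=V_m$, and number the coordinates of this factor $1,\dots,m$.
The maximal ideal of $B$ is generated by $t$ and the images $y_i$ of the
elements $\pi e_i$ for $1\le i\le m$. Put $c_i=(p_i-p_1)/\pi$ and
$\mu_i=fw_i$. The $\mu_i$ are units of $V$, and the $c_i\in V$ have
distinct residues. By \eqref{eq ee},
\begin{equation}\label{eq rnc}
(c_i-c_j)\,y_i*y_j=t(\mu_jy_i-\mu_iy_j)\qquad(i\ne j).
\end{equation}

Let $\kappa=V/\pi V$, and let $C$ be the quotient of
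$\kappa[t,y_1,\dots,y_m]$ by the quadrics \eqref{eq rnc}, with coefficients
reduced modulo $\pi$. The tangent cone of $B$ is a quotient of $C$. The
monomials $t^ay_i^b$ span $C$, and the homomorphism
\[
C\longrightarrow\kappa(u)[t],\qquad
y_i\longmapsto\frac{t\mu_i}{u-c_i},
\]
sends them to linearly independent elements. So it is injective. The image
of $C_1$ consists of $t/\prod(u-c_i)$ times all polynomials in $u$ of degree
at most $m$. Therefore $C$ is the $m$-th Veronese subring of a polynomial
ring in two variables, a normal domain of dimension two. As $\dim B=2$, the
tangent cone of $B$ is $C$ itself. By Fact \ref{fact gr}, $B$ is normal.
\end{proof}

\begin{remark}
The relations \eqref{eq rnc} describe the classical smoothing of $m$
coordinate axes inside the cone over a rational normal curve (see
\cite{pin}). Theorem \ref{thm def} carries out this smoothing along all
crossings at once. Because $\Phi_0$ is $S$-bilinear, multiplying the
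parameter $t$ by $f\in S$ does not disturb associativity. This is why the
singularities of higher codimension cause no obstruction.
\end{remark}

\section{A poset with $(S_2)$ and a least element generates a normal
complete ASL}\label{sec main}

Let $\Delta$ be a pure complex whose facets have $d\ge1$ elements. Put
$R=k[\Delta]$ and $S=k[\theta]$, where $\theta=\theta_1,\dots,\theta_d$ is a
linear system of parameters. For each facet $\sigma$, the map from $S$ to
the polynomial ring $k[\sigma]$ is an isomorphism. So $R$ is a graded
subalgebra of $S^n$ of rank $n$, and the coordinates are indexed by the $n$
facets.

\begin{lemma}\label{lem sr}
$R$ has ordinary crossings, and $W$ may be taken to consist of primes
generated by linear forms. If $\Delta$ is strongly connected, then $R'$ is
non-negatively graded with $R'_0=k$.
\end{lemma}
\begin{proof}
Let $\pp$ be a prime of height one of $R$, and $\qq=\pp\cap S$. If $\pp$
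contains only one minimal prime, then $R_\pp\simeq S_\qq$. Otherwise $\pp$
is the prime of a ridge $\rho$ lying in $m\ge2$ facets. Then $\qq$ is the
kernel of $S\to k[\rho]$, so it is generated by a linear form. The ring
$R_\pp$ is the local ring of $m$ coordinate axes over the fraction field of
$k[\rho]$. It is therefore the fibre product of the $m$ rings
$k[\sigma]_\pp\simeq S_\qq$ over their common residue field. So we may take
for $W$ the primes arising from such ridges, and for $V$ the completion of
$S_\qq$.

The ring $R'$ is a graded subalgebra of $S^n$. If $a\in R'$ and the facets
$\sigma$, $\tau$ share the ridge $\rho$, then
$a_\sigma\equiv a_\tau \bmod\qq$. For $a$ of degree zero this means
$a_\sigma=a_\tau$, and the last assertion follows.
\end{proof}

We come to the main theorem.

\begin{thm}\label{thm asl}
Let $k$ be an infinite field and $P$ a poset.
\begin{enumerate}
\item
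$P$ generates a complete ASL over $k$ which is a domain if and only if $P$
has a least element and is pure and strongly connected.
\item
$P$ generates one which is a normal domain if and only if $P$ has a least
element and $k[P]$ satisfies $(S_2)$.
\item
$P$ generates one which is a \cm{} normal domain if and only if $P$ has a
least element and is \cm{} over $k$.
\end{enumerate}
\end{thm}
\begin{proof}
The product of two distinct minimal elements is zero by Definition
\ref{def casl}. So the poset of a domain has a least element. The other
conditions are necessary by Lemma \ref{lem deg} and Proposition
\ref{prop nec}.

Conversely, let $P$ be pure and strongly connected, with least element $t$.
We may assume $P\ne\{t\}$. The complex $\Delta=\Delta(P\setminus\{t\})$ is
pure and strongly connected, so Theorem \ref{thm def} applies to
$R=k[\Delta]$. Tensoring $A\subseteq A'$ over $S[t]$ with $k[[\theta,t]]$,
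we obtain complete semilocal rings $\hat A\subseteq\hat A'$. They are
local, because their quotients by $t$ are the completions of $R$ and $R'$,
and $R_0=R'_0=k$. Being a completion of the excellent normal ring $A'$, the
local ring $\hat A'$ is a normal domain. So $\hat A$ is a domain.

We have $\hat A/t\hat A=k[[\Delta]]$, and $t$ is a non-zero-divisor. Given
an element of $\hat A$, expand its residue in the standard monomials of
$P\setminus\{t\}$, subtract the same series computed in $\hat A$, divide by
$t$, and repeat. This shows that the element has exactly one expansion in
the standard monomials of $P$. If $\alpha$ and $\beta$ are incomparable,
then $\alpha*\beta=-t\Phi(\alpha,\beta)$. So every monomial in its
expansion has the factor $t$. Thus $\hat A$ is a complete ASL generated by
$P$, which proves (1).

If $k[P]$ satisfies $(S_2)$, so does $R$. Then $\hat A=\hat A'$ is normal.
If $k[P]$ is \cm, then so are $\hat A/t\hat A$ and $\hat A$.
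\end{proof}

For example, the modular lattice of \cite{hs} carries no homogeneous ASL
domain, but it generates a complete ASL which is a \cm{} normal domain.

By specializing $t$ we obtain a statement for complexes which need not be
cones or order complexes.

\begin{thm}\label{thm cone}
Let $k$ be an infinite field and $\Delta$ a simplicial complex of dimension
at least one. Then $k[\Delta]$ is the tangent cone of a complete local
$k$-algebra which is
\begin{enumerate}
\item a domain if and only if $\Delta$ is pure and strongly connected;
\item a normal domain if and only if $k[\Delta]$ satisfies $(S_2)$;
\item a \cm{} normal domain if and only if $k[\Delta]$ is \cm.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are necessary by Proposition \ref{prop nec}. Let $\Delta$ be
pure and strongly connected. By Lemma \ref{lem sep} we may take $p$ to be a
linear form, and we take $w=1$. Then $\Phi_0$ is homogeneous of degree
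$-1$. As $d\ge2$, some linear form of $S$ lies in no member of $W$. By
graded prime avoidance we may take $f$ homogeneous. After multiplying $f$
by a power of that linear form, we may assume that the degree
$N=\deg f-1$ of $\Phi$ is positive and invertible in $k$.

Put $B=A/(t-1)$ and $B'=A'/(t-1)$. These are $R$ and $R'$ with the product
$ab-\Phi(a,b)$. Sending a homogeneous element $a$ to $s^{\deg a}a$ defines
an isomorphism
\[
B'[s,s^{-1}]\simeq A'[t^{-1}][s]/(s^N-t).
\]
The right side is \'etale over $A'$. Hence $B'$ is normal.

The $\theta$-adic completions of $B$ and $B'$ are $\hat B=\prod_jR_j$ and
$\hat B'=\prod_jR'_j$. Since $N>0$, the filtration by degree is
multiplicative on both, and the associated graded rings are $R$ and $R'$
with their original products. As $R'_0=k$, both rings are local. So
$\hat B'$ is a normal domain, and its subring $\hat B$ is a domain. Because
$R$ is generated in degree one and $\hat B$ is complete, the filtration of
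$\hat B$ is the filtration by the powers of its maximal ideal. Thus its
tangent cone is $k[\Delta]$.

If $R$ satisfies $(S_2)$, then $\hat B=\hat B'$. Assertion (3) now follows
from Proposition \ref{prop nec}(3).
\end{proof}

\begin{remark}
Theorem \ref{thm cone}(2) applies to every triangulation of a compact
connected manifold of positive dimension. For a homology sphere over $k$,
the normal domain obtained is Gorenstein, because its tangent cone is. The
restriction $\dim\Delta\ge1$ is needed, since a one-dimensional normal local
ring is regular.
\end{remark}

\section{Seminormal and semi-log canonical singularities}\label{sec slc}

In this section $k$ is algebraically closed of characteristic zero, and
varieties are reduced but may be reducible. Let $X=\Spec R$ be a seminormal
affine variety of pure dimension $d\ge1$, and $Z$ a component of dimension
$d-1$ of its singular locus. By \cite{lv}, the completed local ring of $X$
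at a general point of $Z$ has the form
\begin{equation}\label{eq cross}
k[[z_1,\dots,z_{d-1},y_1,\dots,y_m]]/(y_iy_j\mid i\ne j).
\end{equation}

\begin{lemma}\label{lem proj}
$R$ has ordinary crossings over a suitable Noether normalization $S$.
\end{lemma}
\begin{proof}
Embed $X$ in an affine space. On each $Z$ choose a point $x_Z$ at which
\eqref{eq cross} holds. A general linear projection
$\varphi\colon X\to\mathbb A^d=\Spec S$ is finite, and is \'etale on each
branch at each $x_Z$. The fibre through $x_Z$ is cut out by $d$ general
hyperplanes through $x_Z$. By Bertini's theorem, its other points are
smooth points of $X$ at which $\varphi$ is \'etale.

Let $\hat S$ be the completion of $S$ at $\varphi(x_Z)$. Then
$R\otimes_S\hat S$ is a product of copies of $\hat S$ and of the ring
\[
\{(a_1,\dots,a_m)\in\hat S^m\mid a_1\equiv\dots\equiv a_m \bmod h\},
\]
where $\hat S/(h)$ is the completed local ring of $Z$ at $x_Z$. The prime
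$(h)$ contracts to the prime $\qq$ of $\varphi(Z)$. Taking for $V$ the
completion of $\hat S_{(h)}$, we see that $R$ is ordinary at $\qq$. Over
every prime of height one which does not arise in this way, $R$ is regular.
\end{proof}

\begin{thm}\label{thm semi}
Let $X$ be an equidimensional seminormal affine variety satisfying $(S_2)$.
Then there is a flat morphism $Y\to\mathbb A^1$, with $Y$ affine and
normal, whose fibre over $0$ is $X$ and whose general fibre is normal.
\end{thm}
\begin{proof}
Take $Y=\Spec A$ as in Theorem \ref{thm def}, using Lemma \ref{lem proj}.
The generic fibre is normal, hence geometrically normal in characteristic
zero. So the general fibre is normal.
\end{proof}

This covers all demi-normal affine varieties, that is, those which satisfy
$(S_2)$ and have at worst nodes in codimension one. Our last result shows
that the canonical class can be kept $\mathbb Q$-Cartier. See \cite{kol}
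for the terminology.

\begin{thm}\label{thm slc}
Let $X$ be a demi-normal variety with $K_X$ $\mathbb Q$-Cartier, and let
$x\in X$. After $X$ is shrunk around $x$, it is a principal divisor on a
normal variety $Y$ with $K_Y$ $\mathbb Q$-Cartier. If $X$ is semi-log
canonical, then $(Y,X)$ is log canonical near $X$.
\end{thm}
\begin{proof}
We may assume that $X=\Spec R$ has pure dimension $d\ge1$ and that
$\omega_R^{[r]}\simeq R$. Let
\[
\tilde R=\bigoplus_{i=0}^{r-1}\omega_R^{[i]}
\]
be the associated cyclic cover, with its action of the group $\mu_r$ of
$r$-th roots of unity \cite[Section 2.3]{kol}. It satisfies $(S_2)$, and
$\omega_{\tilde R}\simeq\tilde R$. It is a $\mu_r$-torsor over the
Gorenstein locus of $X$, which contains all points of codimension at most
one.

Choose $S$ and $W$ for $R$ by Lemma \ref{lem proj}. Enlarge each $V$,
keeping its uniformizer, so that its residue field is algebraically closed.
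Finite \'etale covers of $V_m$ are then trivial. So $\tilde R$ also has
ordinary crossings over $S$, with the same set $W$.

Let $E\subseteq\tilde R$ be the eigenspace $\omega_R$. For a prime $\qq$ of
$S$ of height at most one, $E_\qq$ is a free $R_\qq$-module generated by a
unit of $\tilde R_\qq$, and its powers span $\tilde R_\qq$. By Lemma
\ref{lem sep}, and by avoiding finitely many further proper subspaces, we
find a separating $p\in E$ which is a unit in $\tilde R\otimes_SK$ and in
each $\tilde R_\qq$ with $\qq\in W$. Take $w=p$. An element of $\mu_r$
permutes the coordinates and multiplies $p$ and $w$ by the same scalar. So
$\Phi$ is equivariant. Thus $\mu_r$ acts on the normal ring $\tilde A$
given by Theorem \ref{thm def}, and fixes $t$. Put
\[
\tilde Y=\Spec\tilde A,\qquad Y=\Spec\tilde A^{\mu_r}.
\]
Then $Y$ is normal, and the divisor of $t$ on $Y$ is $X$.

As $\tilde A=\tilde R[t]$ as an $S[t]$-module, the canonical module
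$\Hom_{S[t]}(\tilde A,S[t])$ reduces modulo $t$ to
$\Hom_S(\tilde R,S)\simeq\tilde R$. By Nakayama's lemma, $K_{\tilde Y}$ is
Cartier near $t=0$. The locus where $\mu_r$ does not act freely meets $t=0$
in codimension at least two in $\Spec\tilde R$. Near $t=0$ it therefore has
codimension at least two in $\tilde Y$. After $Y$ is replaced by a
neighbourhood of $X$, the finite map $\tilde Y\to Y$ is \'etale in
codimension one. So $K_Y$ pulls back to the Cartier divisor
$K_{\tilde Y}$, and $K_Y$ is $\mathbb Q$-Cartier.

Finally, $X$ is a Cartier divisor on $Y$ and is Gorenstein in codimension
one. So the different on the normalization of $X$ is the conductor. The
last assertion is then inversion of adjunction: $(Y,X)$ is log canonical
near $X$ if and only if the normalization of $X$, with its different, is
log canonical (\cite{kaw}, \cite[Theorem 4.9]{kol}).
\end{proof}

\begin{thebibliography}{MMT}
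\bibitem[HQ]{hq}
T. Hibi and A. A. Qureshi, An algebra with straightening laws which is an
integral domain and which is not Cohen--Macaulay, arXiv:2611.28761.
\end{thebibliography}

\end{document}
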